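\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\biboptions{numbers,sort&compress}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\res}{res}
\journal{}

\begin{document}

\begin{frontmatter}

\title{Modulation stability curves and rings for the nonlinear Schr\"odinger equation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The curves of zero gain in the modulation instability band are studied for the whole nonlinear Schr\"odinger hierarchy. From the cases $n\le8$, Yue, Huang and Chen inferred that the equation of order $n$ has $n-2$ such curves, a ring being counted twice. We find a parabolic equation for the gain and use it to prove this law for every $n$ when the highest-order term is dominant. For equations with one higher-order term, the exact range of validity is determined for $n\le7$ and for all large $n$, while additional curves are shown to occur for $n=8$. These equations can have $n-2$ curves crossing the band only if $n\le8$. For larger $n$, a dominant highest-order term forces closed rings. Their number is found up to a bounded error and is asymptotic to $\pi^{-1}(\frac32n\log n)^{1/2}$. When several dispersion terms compete, the law fails, and the largest possible number of closed curves is of order $n^2$.
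\end{abstract}

\end{frontmatter}

\section{Introduction}

Modulation instability (MI) is the exponential growth of weak sidebands on a continuous wave. It has been studied in hydrodynamics, optics and plasma physics since the 1960s \cite{bf,zo}, and its low-frequency part is closely tied to rogue waves \cite{baronio}. For the nonlinear Schr\"odinger (NLS) equation on a background of amplitude $A$, every perturbation frequency $0<|\Omega|<2A$ is unstable. Higher-order effects make the gain depend on the background frequency $\omega$ as well. The gain can then vanish along curves in the $(\omega,\Omega)$ plane, called modulation stability (MS) curves. Where such a curve meets the line $\Omega=0$, the rogue wave turns into a W-shaped soliton \cite{liu15,yhc}.

A natural setting for these effects is the integrable hierarchy \cite{akns,ank}
\begin{equation}\label{hier}
iq_z+\delta_2\Gamma_2(q)-i\delta_3\Gamma_3(q)+\delta_4\Gamma_4(q)-i\delta_5\Gamma_5(q)+\cdots=0,
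\end{equation}
where $\Gamma_2=q_{tt}+2|q|^2q$, $\Gamma_3=q_{ttt}+6|q|^2q_t$, and the $\delta_j$ are real. We say that Eq.~\eqref{hier} has order $n$ if $\delta_n$ is its last nonzero coefficient. We call it a \emph{two-term equation} if moreover $\delta_2=\frac12$ and $\delta_3=\dots=\delta_{n-1}=0$.

The MS curves of orders three, four and five were described in \cite{liu15,duan,yang}. For $\omega=0$, the gain of the whole hierarchy is known in hypergeometric form \cite{ank,lyy}. The splitting of the gain band was examined in \cite{chow18,chow22}, and the stability of waves on the MS line of the third-order equation in \cite{ling}. The closest work to ours is that of Yue, Huang and Chen \cite{yhc}, who computed the gain of the two-term equations of orders six, seven and eight. From their plots, and from the degree of the gain polynomial in $\omega$, they inferred that order $n$ gives $n-2$ MS curves, with a ring counted twice. They also suggested that the rings can be opened by a choice of parameters, and that the highest order governs the picture when several terms are present. To our knowledge, none of these statements has been settled for general $n$. The degree alone cannot settle them, because a plane curve of degree $n-2$ may have about $n^2/2$ components.

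Our first goal is to prove the $n-2$ law for all orders and to find when it holds. The main new tool is a parabolic equation for the gain polynomial, whose initial line is $\Omega=0$. Our second goal is to describe two effects that cannot be seen at low order: the rings that are forced from $n=9$ on, and the quadratic number of curves produced by competing terms.

The paper is arranged as follows. In Section 2, the gain is derived and the results are stated. The parabolic equation is constructed in Section 3 and applied to the $n-2$ law in Section 4. Section 5 contains the asymptotic analysis of the closed curves, and Section 6 a summary.

\section{Modulation instability}

We use the standard generating series of the hierarchy (see, e.g., \cite{gh}). Let $B=\sum_{j\ge0}(-i)^j\Gamma_j\xi^{-j-1}$ be the formal solution of
\begin{equation}\label{gen}
(\xi+i\partial_t)B=q\sqrt{1-4BB^*},
\end{equation}
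where $\xi$ is treated as real. Write $\res$ for the coefficient of $\xi^{-1}$ at infinity, which is unchanged by a shift of $\xi$. Then Eq.~\eqref{hier} reads
\[
q_z=i\res(DB),\qquad D(\xi)=\sum_{j=2}^nd_j\xi^j,\qquad d_j=(-1)^{\lfloor j/2\rfloor}\delta_j .
\]
Put $w=\xi-\omega$ and $R=\sqrt{w^2+4A^2}\sim w$. The plane wave $q=Ae^{i\theta}$, $\theta=kz+\omega t$, has $B=Ae^{i\theta}/R$ and $k=\res(D/R)$. We perturb it as
\[
q=\bigl(A+\epsilon(f_1+if_2)\bigr)e^{i\theta},\qquad B=\bigl(A/R+\epsilon(B_1+iB_2)\bigr)e^{i\theta},
\]
with real $f_j$ and $B_j$. To first order, Eq.~\eqref{gen} gives $R^2B_1-wB_{2,t}=w^2f_1/R$ and $wB_2+B_{1,t}=wf_2/R$. For the Fourier mode $e^{i\Omega t}$, it follows that
\[
B_1-\frac{f_1}R=\frac{(\Omega^2-4A^2)f_1+i\Omega wf_2}{R(R^2-\Omega^2)},\qquad
B_2-\frac{f_2}R=\frac{\Omega^2f_2-i\Omega wf_1}{R(R^2-\Omega^2)}.
\]
With $K_j=\res\bigl[w^jD/(R(R^2-\Omega^2))\bigr]$, the linearized equation becomes
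\[
f_{1,z}=i\Omega K_1f_1-\Omega^2K_0f_2,\qquad f_{2,z}=(\Omega^2-4A^2)K_0f_1+i\Omega K_1f_2 .
\]
Both $K_0$ and $K_1$ are real, so the gain in the MI band $|\Omega|\le2A$ is
\begin{equation}\label{gain}
G=\tfrac12|\Omega|\sqrt{4A^2-\Omega^2}\,|g|,\qquad g=-2\res\frac{D}{R(R^2-\Omega^2)} .
\end{equation}

We now set $x=\omega/(2A)$ and $s=\Omega^2/(4A^2)$. Then $g=-2\sum_jd_j(2A)^{j-2}p_{j-2}(x,s)$, where
\begin{equation}\label{pm}
p_m=\res\frac{(x+w)^{m+2}}{(w^2+1-s)\sqrt{w^2+1}}
=\sum_{0\le j\le m/2}(-1)^j\binom{m+2}{2j+2}x^{m-2j}\sum_{l=0}^j\binom{2l}{l}\frac{(1-s)^{j-l}}{4^l}.
\end{equation}
This reproduces the functions $g_6,g_7,g_8$ of \cite{yhc}. Note that
\begin{equation}\label{appell}
\partial_xp_m=(m+2)p_{m-1}.
\end{equation}
From now on, $m=n-2\ge1$, $p=p_m$ and $r=\sqrt{1+x^2}$. The generating function of the Gegenbauer polynomials gives
\begin{equation}\label{b}
b(x):=p(x,0)=r^mC_m^{(3/2)}(x/r)=r^mP_{m+1}'(x/r),
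\end{equation}
where $P_{m+1}$ is the Legendre polynomial. Hence $b$ has $m$ simple real zeros.

The band is folded onto the strip $\Sigma=\mathbb R\times[0,1]$. We call $s=0$ the \emph{axis} and $s=1$ the \emph{edge}. The MS set $\{g=0\}\subset\Sigma$ is compact, since the coefficient of $x^m$ in $g$ is a nonzero constant. We call the parameters \emph{regular} if $g$, $g_x$ and $s(1-s)g_s$ have no common zero in $\Sigma$. A polynomial has finitely many critical values. Regularity therefore excludes only finitely many $\delta_2$ when the other parameters are fixed, and only finitely many $\delta_n$ in a two-term equation with given $A$. For regular parameters, the MS set consists of disjoint smooth curves of three kinds.

\begin{itemize}
\item An arc from the axis to the edge unfolds to a \emph{crossing curve}, which joins the two sides of the band. Their number is denoted by $N_c$.
\item An arc with both ends on the axis unfolds to a \emph{ring}. Their number is denoted by $N_r$.
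\item A \emph{detached curve} misses the axis. It is closed, or it has both ends on the edge.
\end{itemize}

The sum $N_c+2N_r$ is the number of zeros of $g$ on the axis, so it is at most $n-2$. We say that \emph{the $n-2$ law holds} if $N_c+2N_r=n-2$ and there is no detached curve. The second requirement is the difficult one. In the four theorems below, the parameters are assumed to be regular.

\begin{theorem}\label{T1}
For every $n\ge3$ there is $\varepsilon_n>0$ such that the $n-2$ law holds whenever
\begin{equation}\label{dom}
|\delta_j|(2A)^j\le\varepsilon_n|\delta_n|(2A)^n,\qquad 2\le j<n .
\end{equation}
\end{theorem}

Every fixed equation of order $n$ satisfies \eqref{dom} at large amplitude. For a two-term equation we have
\[
g=1-\frac pc,\qquad c=\frac{(-1)^{\lfloor n/2\rfloor}}{2\delta_n(2A)^{n-2}} .
\]
Let $c_+$ be the least local maximum value of $b$, and $c_-$ that of $-b$. Either is taken to be $+\infty$ if there is no such maximum.

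\begin{theorem}\label{T2}
Consider the two-term equation of order $n\ge3$.
\begin{enumerate}
\item[(i)] $N_c+2N_r=n-2$ if and only if $-c_-<c<c_+$. Moreover, $c_\pm\sim\sqrt{2n/\pi}$ as $n\to\infty$.
\item[(ii)] There is $n_0$ such that, for $n\le7$ and for $n\ge n_0$, the $n-2$ law holds if and only if $-c_-<c<c_+$.
\item[(iii)] For $n=8$, detached curves occur for an interval of values of $c$ inside $(-c_-,c_+)$.
\end{enumerate}
\end{theorem}

Let $W_n$ be the largest root of $W=\frac32\log(nW)+\log\frac\pi2$, so that $W_n\sim\frac32\log n$.

\begin{theorem}\label{T3}
Assume \eqref{dom} with $\varepsilon_n$ small enough. Then $N_r=0$ for $n\le8$, $N_r\ge2$ for $n\ge9$, and
\[
N_r=\frac1\pi\sqrt{nW_n}+O(1),\qquad n\to\infty .
\]
For the two-term equation with $n\ge9$ and arbitrary $\delta_n$ and $A$, one has $N_c<n-2$ and, uniformly in these parameters, $N_c\le n-\frac2\pi\sqrt{nW_n}+O(1)$.
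\end{theorem}

\begin{theorem}\label{T4}
There is $\gamma>0$ such that, for every $A>0$ and all large $n$, some equation \eqref{hier} of order $n$ with $\delta_2=\frac12$ has at least $\gamma n^2$ closed detached curves. No equation of order $n$ has more than $\frac12(n-3)(n-4)+1$ closed MS curves in the band.
\end{theorem}

The distribution under condition \eqref{dom} is listed in Table \ref{tab}.

\begin{table}[ht]
\caption{MS curves when the highest-order term is dominant}\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Order $n$&3&4&5&6&7&8&9&$n\to\infty$\\ \hline
Crossing curves&1&2&3&4&5&6&3&$n-\frac2\pi\sqrt{nW_n}+O(1)$\\ \hline
Rings&0&0&0&0&0&0&2&$\frac1\pi\sqrt{nW_n}+O(1)$\\ \hline
Detached curves&0&0&0&0&0&0&0&0\\ \hline
\end{tabular}
\end{table}

\section{Parabolic equation for the gain polynomial}

For a linear parabolic equation in one space variable, a region of constant sign cannot be born after the initial time. This principle goes back to Sturm; see \cite{angenent}. In this section we show that it applies to $p$.

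\subsection{Differential identities}

Let $f=(w^2+u)^{-1}(w^2+v)^{-1/2}$ and $\Pi(x,u,v)=\res[(x+w)^nf]$, so that $p=\Pi(x,1-s,1)$. Differentiation gives
\[
2(u-v)f_{uv}=f_u-2f_v,\qquad f_{ww}+4(u\partial_u+v\partial_v+2)(f_u+f_v)=0 .
\]
The residue of a $w$-derivative is zero. Hence $\Pi$ obeys the same two equations, with $\partial_x^2$ in place of $\partial_w^2$. It is also weighted homogeneous: $x\Pi_x+2u\Pi_u+2v\Pi_v=m\Pi$. The second equation therefore becomes
\[
\Pi_{xx}+2(m+2-x\partial_x)(\Pi_u+\Pi_v)=0 .
\]
At $v=1$ we have $\Pi_u=-p_s$ and $2\Pi_v=mp-xp_x+2(1-s)p_s$. Substitution yields
\begin{align}
2s(1-s)p_{ss}-xsp_{xs}-xp_x+[3+(m-4)s]p_s+mp&=0,\label{E1}\\
r^2p_{xx}+2xsp_{xs}-(2m+1)xp_x-2(m+2)sp_s+m(m+2)p&=0.\label{E2}
\end{align}
Integrating Eq.~\eqref{E1} from the axis, and then differentiating in $x$, we obtain
\begin{equation}\label{F}
\begin{split}
b&=(1+ms)p-xsp_x+2s(1-s)p_s,\\
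b'&=[1+(m-1)s]p_x-xsp_{xx}+2s(1-s)p_{xs}.
\end{split}
\end{equation}
Adding twice Eq.~\eqref{E1} to Eq.~\eqref{E2} gives the elliptic equation
\begin{equation}\label{ell}
r^2p_{xx}+4s(1-s)p_{ss}-(2m+3)xp_x+(6-12s)p_s+m(m+4)p=0 .
\end{equation}
On the axis, Eq.~\eqref{E2} reduces to
\begin{equation}\label{ode}
r^2b''-(2m+1)xb'+m(m+2)b=0 .
\end{equation}

\subsection{The parabolic combination}

We look for a combination of Eqs.~\eqref{E1} and \eqref{E2} whose principal part is a perfect square. For $0<s<1$, define
\[
\nu=\sqrt{1-s},\quad \rho=\sqrt{x^2+\nu^2},\quad \tau=\frac{\nu r}\rho,\quad
\lambda=\frac{2(1-\tau)}{1+\tau},\quad a=\frac{2\tau s}{(1+\tau)r^2},\quad X=\partial_x+xa\,\partial_s .
\]
Since $1-\tau^2=x^2s/\rho^2$, we have $0<\tau\le1$, $0\le\lambda<2$ and $0<a\le s$. We also have
\begin{equation}\label{alg}
(2-\lambda)s=2r^2a,\qquad \lambda\nu^2=\frac{\tau x^2a}{1+\tau},\qquad 2\lambda s\nu^2=r^2x^2a^2 .
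\end{equation}
Add $\lambda$ times Eq.~\eqref{E1} to Eq.~\eqref{E2}. By \eqref{alg}, the second-order terms equal $r^2[X^2p-X(xa)p_s]$. Thus
\begin{equation}\label{par}
\kappa\,p_s=r^2X^2p-(2m+1+\lambda)x\,Xp+m(m+2+\lambda)p,
\end{equation}
where
\[
\kappa=r^2X(xa)-(2m+1+\lambda)x^2a+2(m+2)s-\lambda[3+(m-4)s].
\]
The essential point is that $\kappa$ is positive. Applying $xX$ to the logarithm of $\tau^{-2}-1=x^2s/(r^2\nu^2)$, and then to that of $|x|a$, gives
\begin{equation}\label{Xtau}
xX\log\tau=-(1-\tau^2)\left(\frac1\tau-\frac{x^2}{(1+\tau)r^2}\right),\qquad
r^2X(xa)=a\left(1+r^2-\frac{r^2}\tau\right).
\end{equation}
These identities extend to $x=0$ by continuity. By \eqref{alg}, the terms of $\kappa$ that contain $m$ add up to $2ma$. The others are $r^2X(xa)$ and
\[
-(1+\lambda)x^2a-3\lambda\nu^2+(4+\lambda)s=a\left(\frac{3+\tau}{\tau}r^2-\frac{3+2\tau}{1+\tau}x^2\right).
\]
Consequently,
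\begin{equation}\label{kappa}
\kappa=a\left(2m+3+\frac{2r^2}\tau-\frac{x^2}{1+\tau}\right)\ge\frac{ar^2}\tau\ge s .
\end{equation}
Finally, put
\[
h=\frac{\rho+\nu r}{s}.
\]
For $x\ne0$ we have $h^2=x^2(1+\tau)/(s(1-\tau))$, and the first identity in \eqref{Xtau} gives $Xh=0$. So Eq.~\eqref{par} is a forward parabolic equation with time $1/h$, and the axis is its initial line.

\subsection{The maximum principle}

\begin{lemma}\label{L1}
Let $\phi=\pm p$, $c'\in\mathbb R$ and $\Lambda=2m(m+4)$. Let $U$ be a bounded component of $\{\phi>c'\}\subset\Sigma$ whose closure misses the axis. Then $c'>0$. The function $(\phi-c')h^\Lambda$ attains its maximum over $\overline U$ at a point of $U$ with $0<s<1$, and at this point
\begin{equation}\label{maxpt}
X\phi=0,\qquad 0<s\phi_s\le\Lambda c',\qquad 0<\phi-c'\le c'\min(1,4\nu).
\end{equation}
\end{lemma}

\begin{proof}
The function is continuous on $\overline U$, is zero on the boundary of $U$ relative to $\Sigma$, and is positive somewhere. So it has a positive maximum in $U$. This is not attained at $(0,1)$, where $h=0$. Nor is it attained elsewhere on the edge, where $\partial_\nu\phi=0$ and $\partial_\nu h=r>0$.

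Since $h$ is constant along $X$, at the maximum we have $X\phi=0$ and $X^2\phi\le0$. We also have $s\phi_s=\Lambda(\phi-c')H$, where
\[
H=-s\,\partial_s\log h=1+\frac{s(\nu+r\rho)}{2\nu\rho(\rho+\nu r)}\ge1+\frac s{4\nu}\ge\max\Bigl(1,\frac1{4\nu}\Bigr).
\]
Here we used $\rho+\nu r\le2r$. Now \eqref{par} and \eqref{kappa} give
\[
0<\Lambda(\phi-c')H=s\phi_s\le\kappa\phi_s\le m(m+2+\lambda)\phi .
\]
Hence $\phi>0$, and the right side is at most $\Lambda\phi/2$. As $H\ge1$, we get $\phi\le2c'$. Therefore $c'>0$, $s\phi_s\le\Lambda c'$ and $(\phi-c')H\le c'$.
\end{proof}

\section{Distribution of modulation stability curves}

A component of $\{g\ne0\}$ in $\Sigma$ will be called a \emph{sign domain} of $g$. We use two simple observations. First, a detached curve separates some sign domain from the axis. So there is no detached curve if every sign domain meets the axis. Second, suppose that the zeros of $g(x,0)$ are simple and that a sign domain misses the axis. Then the domain is bounded, because the MS set is compact. Its closure also misses the axis, by the implicit function theorem.

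\subsection{A dominant highest-order term}

By Lemma \ref{L1} with $c'=0$, \emph{every sign domain of $p$ meets the axis}. To pass to nearby equations, we need to know the possible singular points of $\{p=0\}$.

Write $s=\sin^2\chi$, so that $p$ is smooth in $(x,\chi)$ across the axis and the edge. Suppose that $p=p_x=p_\chi=0$ at some point. By \eqref{F}, $b(x)=0$, and hence $b'(x)\ne0$. The second line of \eqref{F} then shows that $s>0$ and $(p_{xx},p_{x\chi})\ne(0,0)$. Eq.~\eqref{ell} gives $r^2p_{xx}+p_{\chi\chi}=0$ if $s<1$, and $r^2p_{xx}+3p_{\chi\chi}=0$ if $s=1$. In both cases \emph{the Hessian of $p$ in $(x,\chi)$ is indefinite}.

\begin{proof}[Proof of Theorem \ref{T1}]
Up to a constant factor, $g=p+\sum_{j<m}\epsilon_jp_j$ with $|\epsilon_j|\le\varepsilon_n$. For small $\varepsilon_n$, this polynomial has $m$ simple zeros on the axis, and its zeros in $\Sigma$ lie in a fixed rectangle. It remains to show that all its sign domains meet the axis.

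If no $\varepsilon_n$ ensures this, there are such polynomials $g_l\to p$ with sign domains $U_l$ that miss the axis. After passing to a subsequence, the $g_l$ have the same sign on $U_l$, say positive. Let $\zeta_l\in U_l$ maximize $g_l$ over $\overline U_l$. We may assume that $\zeta_l\to\zeta$, and then $p(\zeta)\ge0$.

If $p(\zeta)>0$, a neighbourhood of $\zeta$ is joined to the axis by a compact path on which $p>0$. For large $l$, $g_l$ is positive on this path and on a fixed neighbourhood of $\zeta$. Hence $U_l$ meets the axis, a contradiction. If $p(\zeta)=0$, then $\zeta$ is a limit of local maxima in the variables $(x,\chi)$. So it is a critical point of $p$ with negative semidefinite Hessian, which was excluded above.
\end{proof}

\subsection{The threshold for two-term equations}

We prove Theorem \ref{T2}(i). As $b$ has $m$ simple real zeros, its graph consists of $m$ monotone pieces, separated by positive maxima and negative minima. The equation $b=c$ has $m$ distinct real solutions exactly when $c$ is below all the maxima and above all the minima. This is the condition $-c_-<c<c_+$.

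Bruns' inequalities \cite[Theorem 6.21.2]{szego} place the $j$th zero of $P_N(\cos\vartheta)$ between $(j-\frac12)\pi/(N+\frac12)$ and $j\pi/(N+\frac12)$. By \eqref{b} and interlacing,
\begin{equation}\label{bruns}
b(\cot\vartheta)\ \text{has}\ \frac{nL}{\pi}+O(1)\ \text{zeros in any subinterval of $(0,\pi)$ of length $L$.}
\end{equation}
Following Sonin's classical method, put $F=b^2+r^2b'^2/(m(m+2))$. By \eqref{ode},
\[
F'=\frac{4(m+1)xb'^2}{m(m+2)},\qquad\text{so that}\qquad 0\le \frac{F'}F\le4(m+1)x\quad(x\ge0).
\]
The function $F$ is even and equals $b^2$ at the extrema of $b$. Thus $c_\pm$ are attained at the extrema of each sign nearest to the origin. By \eqref{bruns} these lie at $x=O(1/m)$, and so $c_\pm^2\sim F(0)$. For even $m$,
\begin{equation}\label{b0}
b(0)=(-1)^{m/2}(m+1)\binom m{m/2}2^{-m},
\end{equation}
while for odd $m$ we have $b'(0)=(m+2)p_{m-1}(0,0)$. Stirling's formula gives $F(0)\sim2m/\pi$, which proves (i).

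For even $n$ and $\delta_n<0$, the relevant extremum is at $x=0$, and the condition becomes
\[
|\delta_n|A^{n-2}>\left[2(n-1)\binom{n-2}{n/2-1}\right]^{-1}.
\]
For $n=6$ and $A=1$ the threshold is $\delta_6=-\frac1{60}$, the value at which a W-shaped soliton with $\omega=0$ was found in \cite{yhc}.

\subsection{Orders three to eight}

Suppose that a sign domain $U$ of $1-p/c$ misses the axis. It is a component of $\{\phi>c'\}$ with $(\phi,c')=\pm(p,c)$, and $c'>0$ by Lemma \ref{L1}. At a maximum of $\phi$ over $\overline U$ we have $p_x=0$ and $pp_s\ge0$. We show that no such point exists when $m\le5$.

Take $A=1$, $u=4(1-s)\ge0$, $Y=\omega^2$ and $\pi_m=2^mp_m$. Then $\pi_0=1$ and
\begin{gather*}
\pi_1=3\omega,\qquad \pi_2=6Y-u-2,\qquad \pi_3=5\omega(2Y-u-2),\\
\pi_4=15Y^2-15(u+2)Y+u^2+2u+6,\qquad \pi_5=7\omega\bigl[3Y^2-5(u+2)Y+u^2+2u+6\bigr].
\end{gather*}
By \eqref{appell}, it suffices to check that $\pi_m\partial_u\pi_m>0$ wherever $\pi_{m-1}=0$.

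\begin{itemize}
\item For $m=1$ there is nothing to check. For $m=2$ the product is $u+2$. For $m=3$ it is $\frac{50}3Y(u+2)$ with $Y=(u+2)/6$.
\item For $m=4$, both factors are positive at $Y=0$ and negative at $Y=(u+2)/2$.
\item For $m=5$, the product is $98Y^2(5u+10-6Y)(2u+2-5Y)$ with $Y\ne0$. The quadratic $\pi_4$ is negative at $Y=\frac56(u+2)$ and at $Y=\frac25(u+1)$. Both values thus lie between its roots, and the last two factors have the same sign at either root.
\end{itemize}

This proves Theorem \ref{T2}(ii) for $n\le7$. For $n=8$ we have $g=1-2\delta_8\pi_6$, where
\[
\pi_6=28Y^3-70(u+2)Y^2+28(u^2+2u+6)Y-(u^3+2u^2+6u+20).
\]
Along the edge $u=0$, it has a strict local maximum at $Y=(5-\sqrt7)/3$, with value $(20+392\sqrt7)/27\in(39,40)$. At this point $\partial_u\pi_6=-70Y^2+56Y-6<0$, so the maximum is also strict in $\Sigma$. When $1/(2\delta_8)$ is slightly below this value, a small detached arc cuts the point off. On the axis $u=4$, the values of $\pi_6$ at $Y=0,1,4$ are $-140$, $308$ and $-1708$. Hence $g$ still has six zeros there, which proves Theorem \ref{T2}(iii).

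\subsection{Large orders}

Since $c_\pm<m$ for large $m$, Theorem \ref{T2}(ii) will follow if all sign domains meet the axis for $|c|\le m$. Suppose that one of them, $U$, does not. For $|x|\ge m$, Eq.~\eqref{pm} gives
\[
\left|\frac{p}{\binom n2x^m}-1\right|\le\sum_{j\ge1}\frac1{(2j+1)!}<\frac15,
\]
so that $|p|>m$. Therefore $U\subset\{|x|<m\}$. Let $(x,s)$ be the point supplied by Lemma \ref{L1}, and put $M=(b^2+b'^2/m^2)^{1/2}$ at this $x$. In this subsection, $\alpha\lesssim\beta$ means $\alpha\le m^C\beta$ with an absolute constant $C$.

We need an integral formula and two bounds. Let $\tilde b(x,v)=\res[(x+w)^n(w^2+v)^{-3/2}]=v^{m/2}b(x/\sqrt v)$. The identity $\int_0^1(Z+sy^2)^{-3/2}dy=Z^{-1}(Z+s)^{-1/2}$ gives
\begin{equation}\label{avg}
p(x,s)=\int_0^1\tilde b(x,v)\,dy,\qquad v=1-s(1-y^2).
\end{equation}
For $j,l\in\{0,1\}$ and $N=m-j-2l$, the derivative $\partial_x^j\partial_v^l\tilde b$ equals $n^j(-\frac32)^l(x^2+v)^{N/2}C_N^{(3/2+l)}(x/\sqrt{x^2+v})$. On $[-1,1]$ these Gegenbauer polynomials are bounded by their value at $1$. Hence
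\begin{equation}\label{up}
|\partial_x^j\partial_v^l\tilde b|\lesssim(x^2+v)^{N/2}.
\end{equation}
Next, let $\Phi=C_m^{(3/2)}$. By its differential equation, $\Phi(\mu)^2+(1-\mu^2)\Phi'(\mu)^2/(m(m+3))$ has derivative $6\mu\Phi'^2/(m(m+3))$. By \eqref{b0} and \eqref{appell}, it is at least $1$ at $\mu=0$, and so on all of $[-1,1]$. At $\mu=x/r$ we have $\Phi=r^{-m}b$ and $\Phi'=r^{3-m}(b'-mxb/r^2)$. Therefore
\begin{equation}\label{low}
r^m\lesssim M .
\end{equation}

\emph{Case 1: $|x|\le m^{-2/5}$.} If $1-v\le m^{-4/5}$, then $x/\sqrt v-x=O(m^{-6/5})$. By \eqref{ode}, the derivative of the vector $(b,b'/m)$ is $O(m)$ times its length. Using also $2v\tilde b_v=m\tilde b-x\tilde b_x$, we obtain, uniformly as $m\to\infty$,
\[
\tilde b=v^{m/2}\bigl(b+o(M)\bigr),\qquad \tilde b_x=v^{m/2}\bigl(b'+o(mM)\bigr),\qquad \tilde b_v=\frac m2v^{m/2}\bigl(b+o(M)\bigr).
\]
If $1-v>m^{-4/5}$, then by \eqref{up} and \eqref{low} these three functions and $v^{m/2}M$ are all $\lesssim M\exp(-m^{1/5}/5)$. Put $I_j=\int_0^1(1-y^2)^jv^{m/2}dy$. Since $v\ge y^2$, we have $I_0\ge I_1\ge2/((m+1)(m+3))$, so this range of $v$ is negligible. Eq.~\eqref{avg} gives
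\[
p=I_0\bigl(b+o(M)\bigr),\qquad p_x=I_0\bigl(b'+o(mM)\bigr),\qquad p_s=-\frac m2I_1\bigl(b+o(M)\bigr).
\]
The condition $Xp=0$ implies $|p_x|\le|xp_s|$. Hence $b'=o(mM)$ and $|b|\sim M$. It follows that $pp_s<0$, which contradicts \eqref{maxpt}.

\emph{Case 2: $m^{-2/5}<|x|<m$.} By \eqref{maxpt} and $a\le s$, each of $|\phi|$, $|\phi_x|$ and $s|\phi_s|$ is $\lesssim1$. Put $\psi=-\Lambda\log h$. Since $\rho\ge|x|\ge1/m$,
\[
|\psi_x|+|\psi_{xx}|\lesssim1,\qquad |\psi_s|\lesssim\frac1{s\nu},\qquad |\psi_{ss}|\lesssim\frac1{s^2\nu^3}.
\]
At a maximum of $(\phi-c')e^{-\psi}$ we have $\phi_{xx}\le(\phi-c')(\psi_{xx}+\psi_x^2)$, and likewise in $s$. With $\phi-c'\le4c'\nu$, this gives the upper bounds $\phi_{xx}\lesssim1$ and $s^2\nu^2\phi_{ss}\lesssim1$. On the other hand, Eq.~\eqref{ell} multiplied by $s$ gives
\[
|sr^2\phi_{xx}+4s^2\nu^2\phi_{ss}|\lesssim1 .
\]
Thus $s|\phi_{xx}|\lesssim1$, and then $s^2|\phi_{xs}|\lesssim1$ by \eqref{E2}. Now \eqref{F} yields $|b|\lesssim1$ and $s|b'|\lesssim1$.

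In the present case $r^m\ge\exp(m^{1/5}/4)$ exceeds every power of $m$. So \eqref{low} forces $r^m\lesssim|b'|$, and therefore $s\lesssim r^{-m}$. By \eqref{avg} and \eqref{up}, $|p_{xs}|\lesssim r^m$ on the segment from $(x,0)$ to $(x,s)$. Consequently $|b'|\le|p_x|+s\sup|p_{xs}|\lesssim1$, a contradiction. This completes the proof of Theorem \ref{T2}.

\section{Asymptotic analysis of closed curves}

\subsection{The number of rings}

We turn to Theorem \ref{T3}. The number $N_c$ is at most the number of zeros of $g$ on the edge, with equality if there is no detached curve. Let $E_m(x)=p_m(x,1)$. With $Y=4x^2$, Eq.~\eqref{pm} gives
\[
E_6=\tfrac1{16}(7Y^3-35Y^2+42Y-5),\qquad E_7=\tfrac9{16}x(Y^3-7Y^2+14Y-5).
\]
The first cubic takes the values $-5,9,-5,51$ at $Y=0,1,2,4$, so $E_6$ has six simple real zeros. By \eqref{appell} and Rolle's theorem, the zeros of $E_m$ are real and simple for all $m\le6$. The second cubic has discriminant $-87$, so $E_7$ has three real and four nonreal zeros. Differentiation does not increase the number of nonreal zeros of a real polynomial. Hence $E_m-c$ has at least four for every $m\ge8$ and every real $c$.

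Simple real zeros and nonreal zeros persist under small perturbations. By Theorem \ref{T1}, we get $N_r=0$ for $n\le8$, $N_r=2$ for $n=9$, and $N_r\ge2$ for $n\ge10$. For two-term equations we also get $N_c\le n-6$ when $n\ge10$. If $E_7=c$ had seven distinct real solutions, so would $E_7=-c$, because $E_7$ is odd. The intermediate level $E_7=0$ would then have seven as well. Hence $N_c<n-2$ also for $n=9$.

For large $n$, let $E=E_m$ and $x=\cot\vartheta>0$. Put $\zeta=x+i=re^{i\vartheta}$ and $\eta=1-ix$. By \eqref{pm},
\[
E=\frac1{2\pi i}\oint\frac{\xi^n\,d\xi}{(\xi-x)^2\sqrt{(\xi-x)^2+1}} .
\]
Move the cut to the broken line from $\bar\zeta$ through $0$ to $\zeta$. The double pole $\xi=x$, where the root equals $1$, contributes $nx^{n-1}$. On the upper half of the cut put $\xi=(1-y)\zeta$; the lower half gives the complex conjugate. With principal roots,
\[
E=nx^{n-1}-\frac2\pi\operatorname{Re}\left[\zeta^n\eta^{1/2}\int_0^1\frac{(1-y)^n\,dy}{(1-y\eta)^2\sqrt{y(2-y\eta)}}\right].
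\]
Since $|1-y\eta|\ge1-y$ and $|2-y\eta|\ge1$, we have $(1-y\eta)^{-2}(1-y\eta/2)^{-1/2}=1+O(ry(1-y)^{-3})$. The integral is therefore $\sqrt{\pi/(2n)}\,(1+O(r/n))$, uniformly in $x$. It follows that, with an absolute constant $C_0$,
\begin{equation}\label{edge}
\left|\sqrt{\frac{\pi n}2}\,\frac{E}{r^{n+1/2}}-Q(\vartheta)+\cos\Bigl(\bigl(n+\tfrac12\bigr)\vartheta-\frac\pi4\Bigr)\right|\le\frac{C_0}{n\vartheta},
\qquad Q=\sqrt{\frac\pi2}\,(n\sin\vartheta)^{3/2}\cos^{n-1}\vartheta .
\end{equation}

Let $\vartheta_*=\sqrt{W_n/n}$ and $\vartheta_\pm=\vartheta_*\pm1/n$. The definition of $W_n$ gives $\log Q(\vartheta_*)=O(W_n^2/n)$. The function $\log Q$ is concave, and its derivative on $[\vartheta_-,\vartheta_+]$ is $-(1+o(1))\sqrt{nW_n}$. Hence
\[
\log Q(\vartheta_\pm)=\mp(1+o(1))\sqrt{W_n/n},\qquad \frac{C_0}{n\vartheta_\pm}=o\bigl(\sqrt{W_n/n}\bigr).
\]
We can now count the zeros.

\begin{itemize}
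\item For $\vartheta\ge\vartheta_+$, the function $Q+C_0/(n\vartheta)$ decreases and is less than $1$. By \eqref{edge}, $E$ alternates in sign at the extrema of the cosine. This gives at least $\frac n\pi(\frac\pi2-\vartheta_*)-O(1)$ sign changes.
\item For a large constant $C_1$, the concave function $\log Q-C_0/(n\vartheta)$ is positive at $C_1/n$ and at $\vartheta_-$. So $Q>1+C_0/(n\vartheta)$ and $E>0$ between these points.
\item At $s=1$, Eq.~\eqref{F} says that $(E/x^{m+1})'=-b/x^{m+2}$. By Rolle's theorem and \eqref{bruns}, $E$ has $O(1)$ zeros with $\vartheta\le C_1/n$, and at most $\frac n\pi(\frac\pi2-\vartheta_*)+O(1)$ zeros with $\vartheta_-\le\vartheta<\frac\pi2$, counted with multiplicity.
\end{itemize}

The polynomial $E$ is even or odd, and its zero at $x=0$, if present, is simple. Thus both the number of its sign changes and the number of its real zeros with multiplicity equal $n-\frac2\pi\sqrt{nW_n}+O(1)$. For a small perturbation of $E$ of the same degree, the number of real zeros lies between these two. Together with Theorem \ref{T1}, this gives the formula for $N_r$. Finally, by \eqref{appell}, the number of real zeros of $E_m-c$ exceeds that of $E_{m-1}$ by at most one. This gives the uniform bound on $N_c$ and completes the proof of Theorem \ref{T3}.

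\subsection{Competing dispersion terms}

The upper bound in Theorem \ref{T4} follows from Harnack's theorem \cite{harnack}: a nonsingular real projective plane curve of degree $m$ has at most $\frac12(m-1)(m-2)+1$ components. Indeed, $g$ has degree $m$ in $(\omega,\Omega)$, and its smooth closed curves survive a small perturbation that makes the projective curve nonsingular.

For the lower bound, we rescale the $\delta_j$ so that $2A=1$. We first allow an entire function $D$ in \eqref{gain}, taking the residue as an integral over $|w|=2$. For $D=e^{S\xi}$,
\[
-\tfrac12g=e^{Sx}\Psi(S),\qquad \Psi(S)=\frac1{2\pi i}\oint\frac{e^{Sw}\,dw}{(w^2+\nu^2)\sqrt{w^2+1}} .
\]
Without the factor $(w^2+\nu^2)^{-1}$, the integral is the Bessel function $J_0(S)$. We work on the rectangle
\[
\mathcal R=\{\,|x|\le1,\ 1\le\sqrt s/\nu\le5/4\,\},
\]
which lies in the interior of $\Sigma$. For $\operatorname{Re}S>0$, move the cuts to the half-lines $\pm i+(-\infty,0]$. The poles $\pm i\nu$ contribute $\sin(\nu S)/(\nu\sqrt s)$, and Watson's lemma applies to the cuts.

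Let $\sigma\to+\infty$. For $S=\sigma$, the cuts contribute $O(\sigma^{-1/2})$. For $S=S_j=(1+ij)\sigma$ with $j=1,2$, the branch point $-i$ contributes a term of size $\sigma^{-1/2}e^{j\sigma}$, which dominates all others. There $w^2+\nu^2=-s$. So, uniformly on $\mathcal R$,
\[
\Psi(\sigma)=\frac{\sin\sigma\nu}{\nu\sqrt s}+o(1),\qquad \frac{\Psi(S_j)}{J_0(S_j)}=-\frac1s+o(1),\qquad |J_0(S_j)|\to\infty .
\]
We choose the real entire function
\[
D(\xi)=e^{\sigma\xi}-\sum_{j=1}^2\frac1{2j}\left(\frac{e^{S_j\xi}}{J_0(S_j)}+\frac{e^{\bar S_j\xi}}{J_0(\bar S_j)}\right),
\]
for which
\begin{equation}\label{grid}
-\frac s2e^{-\sigma x}g=\frac{\sqrt s}\nu\sin\sigma\nu+\cos\sigma x+\frac12\cos2\sigma x+o(1)\quad\text{on }\mathcal R .
\end{equation}
Now take $\sigma=n/40$ and replace $D$ by its Taylor polynomial of degree $n$. On the contour, $|\xi|\le3$ and $|S_j\xi|\le7n/40$. The truncation error is thus $O((7e/40)^n)=O(2^{-n})$, and \eqref{grid} remains valid. The terms of degree $0$ and $1$ do not contribute to $g$ and may be dropped.

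The function $\cos\sigma x+\frac12\cos2\sigma x$ has maximum $\frac32$ and minimum $-\frac34$. So the main term of \eqref{grid} is at least $\frac14$ on the lines $\cos\sigma x=1$ and on the lines $\sin\sigma\nu=1$. These lines bound at least $\gamma n^2$ full cells in $\mathcal R$, for some absolute $\gamma>0$. Each cell contains a point with $\cos\sigma x=-\frac12$ and $\sin\sigma\nu=-1$, where the main term is at most $-\frac74$.

An arbitrarily small change of the coefficients preserves these signs and makes the parameters regular, with $\delta_2\delta_n\ne0$. Multiplying $D$ by a constant gives $\delta_2=\frac12$ and leaves the MS set unchanged. Each cell then contains a closed detached curve, which proves Theorem \ref{T4}.

\section{Summary and discussions}

The MS curves of the NLS hierarchy have been analyzed at arbitrary order. The gain polynomial of each flow satisfies a forward parabolic equation that starts from the line $\Omega=0$. This yields the $n-2$ law of \cite{yhc} for every $n$ when the highest-order term is dominant. For two-term equations with $n\le7$ or $n$ large, the law holds exactly above a threshold given by the extrema of the Gegenbauer expression \eqref{b}.

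Three features limit the picture suggested by low orders. At $n=8$, detached curves can appear above the threshold. From $n=9$ on, no two-term equation has $n-2$ crossing curves, and a dominant highest-order term forces about $\pi^{-1}(\frac32n\log n)^{1/2}$ rings. With competing terms, the number of MS curves can be of order $n^2$.

Some questions remain open. Our proofs give no explicit values for $\varepsilon_n$ and $n_0$, and we have not decided for which $9\le n<n_0$ the threshold is sufficient. The best constant in Theorem \ref{T4} is also unknown. Finally, MS here means that the exponential growth rate of the linearized problem vanishes. The nonlinear evolution along the detached curves has not been considered.

\end{document}
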